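\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fscr}{\mathcal{F}}
\newcommand{\Gscr}{\mathcal{G}}
\newcommand{\Xscr}{\mathcal{X}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\1}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof that Consensus Propagation Converges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Moallemi and Van Roy that
consensus propagation converges, from any initial condition and under
any totally asynchronous schedule, to a unique fixed point that
computes the mode of the associated Gaussian distribution. After a
change of variables, each update replaces the error on an edge by a
combination of incoming errors with total weight less than one.
Existence, uniqueness, convergence, and correctness all follow from
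this. The same argument recovers the known convergence time bounds for
regular graphs, and proves the sharper bound that Moallemi and Van Roy
left open for zero initialization.
\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that each node $i$ of a network holds a
number $y_i$, and that the nodes wish to learn the average $\bar y$ by
talking only to their neighbors. Moallemi and Van Roy \cite{MVR06}
introduced {\bf consensus propagation} for this task. It is an
instance of Gaussian belief propagation, in which a message consists
of a mean and an inverse variance. Their main theorem says that the
protocol converges on every connected graph, even when it is run
asynchronously.

Two lines of argument are available for results of this kind:
\begin{enumerate}
\item {\bf (variances first, then means)} The proof in \cite{MVR06},
  which builds on \cite{RVR01}, shows by monotonicity and scaling that
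  the inverse variances converge. It then treats the means as a
  contraction with a moving fixed point. This takes six lemmas and a
  perturbed asynchronous convergence argument, and correctness of the
  limit is quoted from earlier work. The generalization in
  \cite{MVR09} has the same two stages, and uses the walk-sums of
  \cite{MJW06} for the means. In \cite{Du}, too, the variances are
  treated first.
\item {\bf (computation trees)} The iteration is unrolled into a
  problem on a tree, and one shows that the leaves have little
  influence on the root \cite{WF01,MVR10,ZF,ZCF}. This gives
  convergence of the estimates under diagonal dominance, for suitable
  initial messages. Convergence of the messages themselves needs a
  further argument.
\end{enumerate}

The contributions of this paper are as follows:
\begin{enumerate}
\item We prove the full convergence theorem of \cite{MVR06} from one
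  algebraic lemma and Banach's fixed point theorem. Means and
  variances contract together, so neither has to wait for the other.
  No monotonicity, perturbation argument, computation tree, or
  walk-sum is used, and correctness of the limit is part of the same
  calculation.
\item We deduce both convergence time bounds of \cite{MVR06} for
  regular graphs, and replace the factor $\log(\tau^\star/\epsilon)$
  in the first of them by $\log(1/\epsilon)$.
\end{enumerate}

\section{Algorithm}

Let $(V,E)$ be a connected undirected graph on $n\ge2$ nodes, and let
$N(i)$ be the set of neighbors of $i$. As in \cite{MVR06}, $\{i,j\}$
denotes the edge directed from $i$ to $j$, and $\vec E$ is the set of
all directed edges. Fix $\beta>0$ and a weight $Q_{ij}=Q_{ji}>0$ for
each edge, and set $c_{ij}=\beta Q_{ij}$. Each $\{i,j\}\in\vec E$
carries a message $(\mu_{ij},K_{ij})\in\R\times[0,\infty)$.

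\subsection{Intuitive Interpretation}

View the graph as a circuit. Edge $(i,j)$ has conductance $c_{ij}$,
and node $i$ is joined by a unit resistor to a source of voltage
$y_i$. The message from $i$ to $j$ models everything behind that edge
as one source of voltage $\mu_{ij}$ in series with a resistance
$1/K_{ij}$. The updates are the rules for combining such sources in
parallel and in series.

If $x_j$ is the true potential at $j$ and $f_{ij}$ is the true current
from $i$ to $j$, the model delivers the right current exactly when
$\mu_{ij}=x_j+f_{ij}/K_{ij}$. We will measure the error in $\mu_{ij}$
by the gap between these two sides. The proof itself makes no use of
circuit theory.

\subsection{General Algorithm}

Whenever a directed edge $\{i,j\}$ is under discussion, $\sum_u$
denotes a sum over $u\in N(i)\setminus j$. Put
$S_{ij}(K)=1+\sum_u K_{ui}$, and define
\begin{align}
\frac1{\Fscr_{ij}(K)} &= \frac1{c_{ij}}+\frac1{S_{ij}(K)},
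\label{eq:F}\\
\Gscr_{ij}(\mu,K) &= \frac{y_i+\sum_u K_{ui}\mu_{ui}}{S_{ij}(K)},
\label{eq:G}\\
\Xscr_i(\mu,K) &= \frac{y_i+\sum_{v\in N(i)}K_{vi}\mu_{vi}}
{1+\sum_{v\in N(i)}K_{vi}}.
\label{eq:X}
\end{align}
At each time $t\ge1$, the edges in some set $U_t\subseteq\vec E$ are
updated:
\[
K^{(t)}_{ij}=\Fscr_{ij}(K^{(t-1)}),\qquad
\mu^{(t)}_{ij}=\Gscr_{ij}(\mu^{(t-1)},K^{(t-1)}).
\]
All other messages keep their values. The nodes' estimates are
$x^{(t)}=\Xscr(\mu^{(t)},K^{(t)})$. The protocol is {\it synchronous}
if $U_t=\vec E$ for every $t$.

\subsection{Relation to Belief Propagation}

These are the belief propagation updates for the density
\[
p^\beta(x)\propto\exp\Bigl(-\sum_{i\in V}(x_i-y_i)^2
-\sum_{(i,j)\in E}c_{ij}(x_i-x_j)^2\Bigr).
\]
Let $x^\beta$ be its unique mode, and set
$f_{ij}=c_{ij}(x^\beta_i-x^\beta_j)=-f_{ji}$. The gradient of the
exponent vanishes at $x^\beta$, that is,
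\begin{equation}\label{eq:kcl}
y_i-x^\beta_i+\sum_{v\in N(i)}f_{vi}=0,\qquad i\in V.
\end{equation}
Summing over $i$ shows that the entries of $x^\beta$ have average
$\bar y$. For $K>0$, define the {\it residual}
\begin{equation}\label{eq:z}
z_{ij}(\mu,K)=\mu_{ij}-x^\beta_j-\frac{f_{ij}}{K_{ij}}.
\end{equation}

\subsection{Relation to Prior Results}

The closest precedent for our argument is Lemma~2 in the arXiv version
of \cite{MVR10}. It says that if every message has the same slope at
the optimum as the corresponding edge cost, then this remains so after
an update. In our notation, the condition $z=0$ is preserved. The
underlying use of the optimality conditions goes back to Weiss and
Freeman \cite{WF01}. In \cite{MVR10}, departures from $z=0$ are
controlled by a sensitivity analysis on the computation tree. Our
observation is that the slope mismatch, once divided by $K_{ij}$ as in
\eqref{eq:z}, obeys an exact homogeneous recursion that contracts in
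one step.

The other ingredients are familiar. The difference formula we use for
the variances is of the kind that is standard for continued fractions,
and the passage from a maximum norm contraction to asynchronous
convergence is classical \cite{BT89}. Circuits have been used to
analyze message passing in \cite{RT19}, and recursive bounds on
rescaled messages appear, on the computation tree, in \cite{ZCF}.

\section{Convergence}

The following is Theorem~2 of \cite{MVR06}.

\begin{theorem}\label{th:conv}
For every $y\in\R^n$:
\begin{itemize}
\item[(i)] The equations $K=\Fscr(K)$, $\mu=\Gscr(\mu,K)$ have exactly
  one solution $(\mu^\beta,K^\beta)$ with $K^\beta\ge0$.
\item[(ii)] If every directed edge lies in $U_t$ for infinitely many
  $t$, then $(\mu^{(t)},K^{(t)})\to(\mu^\beta,K^\beta)$ for every
  $\mu^{(0)}$ and every $K^{(0)}\ge0$.
\item[(iii)] $\Xscr(\mu^\beta,K^\beta)$ is the mode $x^\beta$ of
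  $p^\beta$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{ap:conv}. Its idea is to use $1/K$ and
$z$ as coordinates in place of $K$ and $\mu$. An update combines the
incoming residuals with the weights $K_{ui}/S_{ij}(K)$, and it
combines the incoming errors in $1/K$ with smaller weights. Because of
the constant $1$ in $S_{ij}$, the total weight stays below one,
whether or not $K$ is near its limit. The proof also gives a geometric
rate and the formula
\begin{equation}\label{eq:mubeta}
\mu^\beta_{ij}=x^\beta_j+f_{ij}/K^\beta_{ij}.
\end{equation}

\section{Convergence Time for Regular Graphs}

We now turn to the synchronous protocol, with $y\in[0,1]^n$. For
$v\in\R^m$, write $\|v\|_{2,m}=\|v\|_2/\sqrt m$. Following
\cite{MVR06}, call $t^*$ an {\it $\epsilon$-convergence time} if
$\|x^{(t)}-\bar y\1\|_{2,n}\le\epsilon$ whenever $t\ge t^*$.

\subsection{The Case of Regular Graphs}

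Let the graph be $d$-regular with $d\ge2$. Take $Q_{ij}=1$,
$\mu^{(0)}_{ij}=y_i$, and $K^{(0)}_{ij}=k_0$ on all edges. Then the
entries of $K^{(t)}$ have a common value $k_t$, which satisfies
\begin{equation}\label{eq:kt}
\frac1{k_{t+1}}=\frac1\beta+\frac1{1+(d-1)k_t}.
\end{equation}
Let $k^\beta$ be the common value of the entries of $K^\beta$.

\subsection{The Ces\`aro Mixing Time}

Define a stochastic matrix $\hat P$, indexed by $\vec E$, by
$(\hat Pv)_{ij}=\sum_u v_{ui}/(d-1)$. Let
$\hat P^\star=\lim_{t\to\infty}t^{-1}\sum_{s<t}\hat P^s$. The mixing
time used in \cite{MVR06} is the finite quantity
\[
\tau^\star=\sup_{t\ge0}\Bigl\|\sum_{s=0}^t(\hat P^s-\hat P^\star)
\Bigr\|_{2,nd},
\]
where the norm is the induced one. The term $t=0$ is the norm of the
nonzero projection $I-\hat P^\star$, so $\tau^\star\ge1$.

\subsection{Bounds on the Convergence Time}

\begin{theorem}\label{th:time}
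Given $0<\epsilon<1$, set
\[
\gamma=\frac{\epsilon}{2(1+\tau^\star)},\qquad
\beta=\frac{1-\gamma}{\gamma(d-2+\gamma)}.
\]
If $0\le k_0\le k^\beta$, then
$t^*=\lceil1/\gamma\rceil+\gamma^{-1}\log(4/\epsilon)$ is an
$\epsilon$-convergence time.
\end{theorem}

The proof is in Appendix~\ref{ap:time}. Here
$\beta=\Theta((\tau^\star/\epsilon)^2)$ if $d=2$, and
$\beta=\Theta(\tau^\star/\epsilon)$ for fixed $d>2$. For small
$\epsilon$, we have $t^*=O((\tau^\star/\epsilon)\log(1/\epsilon))$.
Theorem~4 of \cite{MVR06} gives this bound when $k_0=k^\beta$, and
their Theorem~3 gives
$O((\tau^\star/\epsilon)\log(\tau^\star/\epsilon))$ when
$k_0\le k^\beta$. Theorem~\ref{th:time} contains both. It also covers
$k_0=0$, for which they suspected the sharper bound but left it open;
we know of no earlier proof. Faster rates are known for a different
protocol, min-sum splitting \cite{RT17}.

\appendices

\section{Proof of Theorem~\ref{th:conv}}\label{ap:conv}

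Let $\Bscr$ be the set of vectors $K$ with $0<K_{ij}\le c_{ij}$ on
every directed edge. By \eqref{eq:F}, $\Fscr(K)\in\Bscr$ for every
$K\ge0$. For a given edge $\{i,j\}$, write $W_u(K)=K_{ui}/S_{ij}(K)$.
With $\rho=1-1/\max_{\{i,j\}}S_{ij}(c)$, we have
\begin{equation}\label{eq:rho}
\sum_u W_u(K)=1-\frac1{S_{ij}(K)}\le\rho<1,\qquad K\in\Bscr.
\end{equation}

\subsection{The Effect of One Update}

\begin{lemma}\label{le:step}
Let $K,L>0$, let $\mu$ be arbitrary, and put $z=z(\mu,K)$. Then
\begin{gather}
\frac1{\Fscr_{ij}(K)}-\frac1{\Fscr_{ij}(L)}
=\sum_u W_u(K)W_u(L)\Bigl(\frac1{K_{ui}}-\frac1{L_{ui}}\Bigr),
\label{eq:a}\\
z_{ij}\bigl(\Gscr(\mu,K),\Fscr(K)\bigr)=\sum_u W_u(K)\,z_{ui},
\label{eq:b}\\
\Xscr_i(\mu,K)-x^\beta_i
=\frac{\sum_{v\in N(i)}K_{vi}z_{vi}}{1+\sum_{v\in N(i)}K_{vi}}.
\label{eq:c}
\end{gather}
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:F}, both sides of \eqref{eq:a} equal
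$\sum_u(L_{ui}-K_{ui})/(S_{ij}(K)S_{ij}(L))$.

By \eqref{eq:z}, $K_{vi}(\mu_{vi}-x^\beta_i)=f_{vi}+K_{vi}z_{vi}$.
Sum this over $v\in N(i)$ and add $y_i-x^\beta_i$. The terms not
involving $z$ on the right cancel by \eqref{eq:kcl}, which gives
\eqref{eq:c}. If we omit $v=j$ from the sum, those terms leave
$-f_{ji}=f_{ij}$, so
\[
\Gscr_{ij}(\mu,K)-x^\beta_i
=\frac{f_{ij}}{S_{ij}(K)}+\sum_u W_u(K)z_{ui}.
\]
Adding $x^\beta_i-x^\beta_j=f_{ij}/c_{ij}$ and using \eqref{eq:F}
gives \eqref{eq:b}.
\end{IEEEproof}

\subsection{Overall Convergence}

\begin{IEEEproof}[Proof of Theorem~\ref{th:conv}]
In the coordinates $1/K_{ij}$, the set $\Bscr$ is the closed set
$\prod[1/c_{ij},\infty)$, and $\Fscr$ is a maximum norm contraction on
it by \eqref{eq:a} and \eqref{eq:rho}. Every nonnegative fixed point
of $\Fscr$ lies in $\Bscr$, so by Banach's theorem there is exactly
one, $K^\beta$. Define $\mu^\beta$ by \eqref{eq:mubeta}, so that
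$z(\mu,K^\beta)=\mu-\mu^\beta$. Then \eqref{eq:b} reads
\[
\Gscr_{ij}(\mu,K^\beta)-\mu^\beta_{ij}
=\sum_u W_u(K^\beta)(\mu_{ui}-\mu^\beta_{ui}).
\]
Thus $\mu^\beta$ is a fixed point of $\Gscr(\cdot,K^\beta)$, and by
\eqref{eq:rho} it is the only one. This proves (i). Since
$z(\mu^\beta,K^\beta)=0$, \eqref{eq:c} proves (iii).

For (ii), divide time into consecutive finite rounds, in each of which
every edge is updated. From the end of the first round on,
$K^{(t)}\in\Bscr$. Define the error on an edge by
\[
e_{ij}=\max\bigl\{|1/K_{ij}-1/K^\beta_{ij}|,\ |z_{ij}(\mu,K)|\bigr\}.
\]
It depends only on the message on that edge. By \eqref{eq:rho},
\eqref{eq:a} with $L=K^\beta$, and \eqref{eq:b}, an updated edge has
error at most $\rho\|e\|_\infty$, where $e$ is the error vector just
before the update. Hence $\|e\|_\infty$ never increases, and each
round multiplies it by at most $\rho$. It follows that
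$1/K^{(t)}_{ij}\to1/K^\beta_{ij}$ and $z(\mu^{(t)},K^{(t)})\to0$. By
\eqref{eq:z} and \eqref{eq:mubeta}, $\mu^{(t)}\to\mu^\beta$.
\end{IEEEproof}

\subsection{Asymmetric Weights}

The proof is now complete. The density $p^\beta$ has one weight per
undirected edge, but the updates also make sense when
$Q_{ij}\ne Q_{ji}$. We note that (i) and (ii) persist in that case.

Neither \eqref{eq:rho} nor \eqref{eq:a} uses symmetry, so $K^\beta$
exists and is unique. The map $\Gscr(\cdot,K^\beta)$ is a contraction
by \eqref{eq:rho}, so the same is true of $\mu^\beta$. For
$K\in\Bscr$, put $\delta_{ij}=1/K_{ij}-1/K^\beta_{ij}$. Substituting
$y_i=\mu^\beta_{ij}-\sum_uK^\beta_{ui}(\mu^\beta_{ui}-\mu^\beta_{ij})$
into \eqref{eq:G} shows that $\Gscr_{ij}(\mu,K)-\mu^\beta_{ij}$ equals
\[
\sum_u W_u(K)\bigl[\mu_{ui}-\mu^\beta_{ui}
-K^\beta_{ui}(\mu^\beta_{ui}-\mu^\beta_{ij})\delta_{ui}\bigr].
\]
Let $C>0$ bound every $K^\beta_{ui}|\mu^\beta_{ui}-\mu^\beta_{ij}|$,
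and take
$e_{ij}=|\mu_{ij}-\mu^\beta_{ij}|+C|\delta_{ij}|/(1-\rho)$. By
\eqref{eq:a}, the updated $|\delta_{ij}|$ is at most
$\rho\sum_uW_u(K)|\delta_{ui}|$. So the updated $e_{ij}$ is at most
$\sum_uW_u(K)e_{ui}\le\rho\|e\|_\infty$, and the argument by rounds
applies as before.

\section{Proof of Theorem~\ref{th:time}}\label{ap:time}

With the given $\beta$, the number $k=(1-\gamma)/((d-1)\gamma)$ is
fixed by \eqref{eq:kt}. Hence $k^\beta=k\le1/\gamma$ and
$1+(d-1)k=1/\gamma$. Since $k_{t+1}$ is increasing in $k_t$, we have
$k_t\le k$ for all $t$. The maps $\Gscr$ and $\Xscr$ take convex
combinations, so $\mu^{(t)}$, $x^{(t)}$, and their limits $\mu^\beta$,
$x^\beta$ have entries in $[0,1]$. The theorem follows from the next
two lemmas and the triangle inequality.

\begin{lemma}
If $t\ge t^*$, then $\|x^{(t)}-x^\beta\|_\infty\le\epsilon/2$.
\end{lemma}

\begin{IEEEproof}
We first claim that $1/k_t\le1/k+1/t$ for $t\ge1$. For $t=1$, this
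holds because $1/k_1\le1/\beta+1$ and $1/\beta\le1/k$. The function
$g(r)=r/(r+d-1)$ is increasing and subadditive on $[0,\infty)$, and
$g(1/t)\le1/(t+1)$. So, by \eqref{eq:kt} and induction,
\[
\frac1{k_{t+1}}=\frac1\beta+g\Bigl(\frac1{k_t}\Bigr)
\le\frac1\beta+g\Bigl(\frac1k\Bigr)+g\Bigl(\frac1t\Bigr)
\le\frac1k+\frac1{t+1}.
\]

Let $z^{(t)}=z(\mu^{(t)},K^{(t)})$ and $s=\lceil1/\gamma\rceil\ge k$.
By \eqref{eq:mubeta}, $|f_{ij}|\le k$ and
\[
z^{(s)}_{ij}=\mu^{(s)}_{ij}-\mu^\beta_{ij}-f_{ij}(1/k_s-1/k).
\]
Thus $\|z^{(s)}\|_\infty\le1+k/s\le2$. Since $k_t\le k$, the weights
in \eqref{eq:b} sum to at most $1-\gamma$. By \eqref{eq:b} and
\eqref{eq:c}, for $t\ge t^*$,
\[
\|x^{(t)}-x^\beta\|_\infty\le\|z^{(t)}\|_\infty
\le2(1-\gamma)^{t-s}\le\epsilon/2.
\]
\end{IEEEproof}

The remaining estimate is the bias bound of \cite{MVR06}. We prove it
here by telescoping.

\begin{lemma}
$\|x^\beta-\bar y\1\|_{2,n}\le\gamma(1+\tau^\star)=\epsilon/2$.
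\end{lemma}

\begin{IEEEproof}
Let $\hat y_{ij}=y_i$. The fixed point equation is
$\mu^\beta=\gamma\hat y+(1-\gamma)\hat P\mu^\beta$. Therefore
$h=(I-\hat P)\mu^\beta=\gamma(\hat y-\hat P\mu^\beta)$ satisfies
$\|h\|_{2,nd}\le\gamma$ and $\hat P^\star h=0$. It follows that
\[
\mu^\beta-\hat P^{t+1}\mu^\beta=\sum_{s=0}^t(\hat P^s-\hat P^\star)h
\]
has norm at most $\gamma\tau^\star$. Averaging over $t$ gives
$\|\mu^\beta-w\|_{2,nd}\le\gamma\tau^\star$, where
$w=\hat P^\star\mu^\beta$.

Define $(Av)_i=\sum_{j\in N(i)}v_{ji}/d$, so that
$\|Av\|_{2,n}\le\|v\|_{2,nd}$ by convexity. By
Theorem~\ref{th:conv}(iii), the vector
$x^\beta-A\mu^\beta=(y-A\mu^\beta)/(1+dk)$ has entries of size at most
$\gamma$. Hence $a=Aw$ satisfies
$\|x^\beta-a\|_{2,n}\le\gamma(1+\tau^\star)$.

Since $\bar y\1$ is the orthogonal projection of $x^\beta$ onto the
constant vectors, it suffices to show that $a$ is constant. The
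equation $\hat Pw=w$ says that
\[
d\,a_i=(d-1)w_{ij}+w_{ji},\qquad\{i,j\}\in\vec E.
\]
Sum this over $j\in N(i)$. As $\sum_jw_{ji}=d\,a_i$, we get
$\sum_jw_{ij}=d\,a_i$. Now exchange $i$ and $j$ in the display and sum
over $j\in N(i)$ again, to get $\sum_ja_j=d\,a_i$. Each entry of $a$
is thus the average of its neighbors. The graph is connected, so $a$
is constant.
\end{IEEEproof}

\end{document}
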